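\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Res}{Res}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\Hs}{\HH(d,g)_{sc}}

\begin{document}
\title{Components of the Hilbert scheme of space curves\\ of low genus on smooth quartic surfaces}
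\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $W$ be a maximal family of smooth connected space curves of degree $d>16$ and genus $g$ whose general member $C$ lies on a smooth quartic surface and is not a complete intersection. Then $W$ can be a component of the Hilbert scheme only if $g\ge 4d-33$, and Kleppe and Ottem proved that it is one when $g$ exceeds a bound quadratic in $d$. We give a necessary and sufficient condition for $W$ to be a component as soon as $g\ge 20d$, and also as soon as $g\ge 4d+5000\,h^1(\sI_C(4))$. We also show that the families with $H^1(\sI_C(4))\ne0$ which come from elliptic pencils are all non-reduced components. These have $g=4d-31$.
\end{abstract}

\section{Introduction and Main Results}

Since Mumford's example \cite{Mu}, curves on surfaces of low degree have been a main source of non-reduced components of the Hilbert scheme $\Hs$ of smooth connected space curves. This paper is about quartic surfaces. As in \cite{KO}, a closed irreducible subset $W\subseteq\Hs$ is \emph{$4$-maximal} if the least degree of a surface containing its general curve is $4$, and this degree is larger for every larger closed irreducible subset.

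Throughout, $W$ is $4$-maximal, $d>16$, and $C$ is a very general member of $W$. We assume that $C$ lies on a smooth quartic $S$, with hyperplane section $H$, and is not a complete intersection in $S$. Put $h=h^1(\sI_C(4))$. By \cite[Sect.\,2]{KO}, $\Pic(S)$ has rank $2$ and
\begin{equation}\label{dimW}
\dim W=g+33,\qquad h^0(\sN_C)=g+33+h .
\end{equation}
So $W$ is a generically smooth component if $h=0$. If $h>0$, it is either a non-reduced component or not a component, and the problem is to decide which. Components have dimension at least $4d$, so $g\ge 4d-33$ is necessary.

Kleppe and Ottem show that $W$ is a component if $d\ge21$ and $g>d^2/10+21$ \cite[Thm.\,4.1 and Cor.\,4.5]{KO}, and they find three series of non-reduced components when $S$ contains a line \cite[Thm.\,1.1]{KO}. Kleppe \cite{K} adds two cases to these series. Nasu \cite[Thm.\,1.2 and Cor.\,1.3]{N} computes obstructions and obtains non-reduced components with $h=1$, under a condition on the normal bundle of a rational or elliptic curve on $S$. Our main result allows any $h$ and any Picard lattice, and its genus bound is linear in $d$.

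We call the embedding of $C$ \emph{isolated} if its hyperplane series is an isolated point of $G^3_d(C)$, i.e. if $\Mor(C,\PP^3)$ has dimension $15$ at the inclusion. In Section 5 we prove:

\begin{theorem}\label{main}
Suppose $h>0$ and
\begin{equation}\label{range}
g\ \ge\ 4d+\min\{\,16d,\ 5000\,h\,\}.
\end{equation}
Then there is a unique smooth rational curve $\Gamma\subset S$ such that $e=H\cdot\Gamma$ and $n=C\cdot\Gamma$ satisfy $n\le 4e-2$. Moreover $h=\lfloor(4e-n)^2/4\rfloor$, and

\smallskip
{\rm I)} $W$ is a non-reduced irreducible component of $\Hs$ if the embedding of $C$ is isolated and $(e,n)\ne(2,2),(4,4)$;

\smallskip
{\rm II)} $W$ is not an irreducible component of $\Hs$ in all other cases.

\smallskip\noindent
The embedding is isolated if $h^0(T_{\PP^3}|_\Gamma\otimes\sO_{\PP^1}(-n-2))\le1$, in particular if $n\ge 2e-1$. It is not isolated if $3n<4e-4$. If $\Pic(S)=\ZZ H\oplus\ZZ\Gamma$, it is isolated exactly when $3n\ge 4e-4$.
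\end{theorem}

For $g\ge4d-33$ the only other source of $h>0$ is an elliptic pencil (Lemma~\ref{tri}). Here Nasu \cite{N} proves, under the condition mentioned above, that $C$ is obstructed, and that $W$ is a component if $h=1$. See also \cite[Prop.\,3.1]{CV} for plane cubics, and \cite[Rem.\,5.3]{KO}. Section 6 settles this case.

\begin{theorem}\label{ell}
Suppose $C\equiv 4H+mE$, where $E\subset S$ is a smooth elliptic curve and $m\ge2$. Then $g=4d-31$, $h=m-1$, and $W$ is a non-reduced irreducible component of $\Hs$.
\end{theorem}

Quartics with $\Pic(S)=\ZZ H\oplus\ZZ\Gamma$ exist for every $e\ge1$ by \cite{Mo}. On them the answer is numerical, the case $e=1$ being that of \cite[Thm.\,1.1]{KO}.

\begin{corollary}\label{expl}
Let $\Pic(S)=\ZZ H\oplus\ZZ\Gamma$ with $\Gamma$ a smooth rational curve of degree $e$. Let $C\equiv aH+b\Gamma$ with $a\ge37$ and $n=ae-2b\le4e-2$. Then $W$ is a non-reduced component if $3n\ge4e-4$ and $(e,n)\ne(2,2),(4,4)$, and it is not a component otherwise.
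\end{corollary}

We do not know whether Theorem~\ref{main} extends to all the non-elliptic families with $g\ge4d-33$, and the constants in \eqref{range} are not optimized. The families left undecided are finite in number for each Picard lattice, and also for each value of $h$, all lattices taken together (Remark~\ref{finite}).

The proof in \cite{KO} uses the maximum genus of space curves to put a generization of $C$ on a surface of low degree. This tool is not available when $g$ is linear in $d$. We construct the surface from the normal bundle of the generization instead, and then show that it is birational to a K3 surface. Part II) is a quartic counterpart of Ellia's observation \cite{E} on curves on cubic surfaces that are not linearly normal.

\subsection{Notations and terminology}
The ground field is $\CC$, and $\equiv$ is linear equivalence. Components are non-embedded components. We write $T=T_{\PP^3}|_S$, $\Omega=T^\vee$, and $H^i(A)=H^i(S,\sO_S(A))$ for a divisor $A$ on $S$. For a sheaf on $\Gamma\simeq\PP^1$, a twist by an integer is a twist by $\sO_{\PP^1}(1)$. All other such twists are by $\sO_{\PP^3}(1)$. The equation of $S$ is $F$.

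\section{Background}

\subsection{Divisors on the quartic}
Put $D=C-4H$. By duality and Riemann--Roch, $h^1(D)=h$, $h^2(D)=0$ and $\chi(D)=2+D^2/2=g+33-4d$. Every smooth space curve $C'$ has $\sN_{C'}^\vee\otimes\omega_{C'}\simeq\sN_{C'}(-4)$, so
\begin{equation}\label{N4}
h^0(\sN_{C'}(-4))=h^0(\sN_{C'})-4\deg C' .
\end{equation}
For $C$ this number is $h^0(D)$ by \eqref{dimW}. Since $\sN_{C/S}\simeq\omega_C$, we get
\begin{equation}\label{sect}
H^0(D)=H^0(\omega_C(-4))=H^0(\sN_C(-4)).
\end{equation}
By \cite{SD}, $|C|$ has no base points, and a non-zero nef divisor $M$ is of one of two kinds. Either $M^2>0$, $h^0(M)=2+M^2/2$ and $h^1(M)=0$, or $M\equiv mE$ for a smooth elliptic curve $E$, with $h^0(M)=m+1$ and $h^1(M)=m-1$.

Given a smooth rational curve $\Gamma\subset S$, we put
\[
e=H\cdot\Gamma,\quad n=C\cdot\Gamma,\quad c=4e-n=-D\cdot\Gamma,\quad \eta=\sqrt{e^2+8},\quad p(A)=\frac{(2H+e\Gamma)\cdot A}{\eta}.
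\]
The divisor $2H+e\Gamma$ is nef and orthogonal to $\Gamma$. Hence $p\ge0$ on effective divisors, and
\begin{equation}\label{form}
2\,A\cdot B=p(A)p(B)-(A\cdot\Gamma)(B\cdot\Gamma).
\end{equation}
We have $p(H)=\eta\ge3$. Define $\pi$ and $\beta$ by $p(D)=\pi$ and $p(C)=\beta\eta=\pi+4\eta$.

\begin{lemma}\label{latt}
{\rm (i)} If $A\notin\ZZ\Gamma$, then $|p(A)|\ge3$. For every $A$ we have $h^0(A)\le2+p(A)^2/4$.

{\rm (ii)} Suppose $c>0$ and $\pi>0$. Then $M_0=D-\lceil c/2\rceil\Gamma$ is nef and big, $h=\lfloor c^2/4\rfloor$, and $\Gamma$ is the only irreducible curve that is negative on $D$.
\end{lemma}

\begin{proof}
(i) Take a basis $H,B$ of $\Pic(S)$ with $0\le H\cdot B\le2$. If $(H\cdot B)^2-4B^2<9$, then $(H\cdot B,B^2)$ is $(0,-2)$, $(1,0)$ or $(2,0)$. By Riemann--Roch, $S$ would contain a curve of degree zero or a moving curve of degree at most two. So the discriminant has absolute value at least $9$. By \eqref{form}, $-p(A)^2$ is the discriminant of the lattice spanned by $A$ and $\Gamma$, which gives the first claim. The second follows by applying the above formulas for $h^0$ to the moving part of $A$.

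(ii) We have $p(M_0)\ge3$ and $M_0\cdot\Gamma\in\{0,1\}$, so $M_0$ is in the positive cone. Another $(-2)$-curve $\Gamma'$ has $2M_0\cdot\Gamma'\ge3p(\Gamma')-\sqrt{p(\Gamma')^2+4}>0$. Thus $M_0$ is nef and big, and the uniqueness of $\Gamma$ follows. Finally $h^0(D)=h^0(M_0)=\chi(D)+\lfloor c^2/4\rfloor$.
\end{proof}

\begin{lemma}\label{tri}
Suppose $h>0$ and $g\ge4d-33$. Then either $D\equiv mE$ with $E$ elliptic and $m\ge2$, or there is a curve $\Gamma$ with $c\ge2$ and $\pi>0$.
\end{lemma}

\begin{proof}
The divisor $D$ is effective because $h^0(D)=\chi(D)+h>0$. If it is nef we are in the first case. Otherwise some $\Gamma$ has $c>0$. If $\pi=0$, then $D$ is a multiple of $\Gamma$, and $\chi(D)\ge0$ forces $D\equiv\Gamma$ and $h=0$. So $\pi>0$, and $c\ge2$ by Lemma~\ref{latt}.
\end{proof}

\subsection{Curves on other surfaces}
We use two known results on a smooth projective surface $X$.

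(AC) Consider an irreducible family of distinct integral curves of constant geometric genus on $X$, and let $\nu:C'\to X$ be the normalization of a general member. Then the family has dimension at most $h^0(\omega_{C'}\otimes\nu^*\omega_X^{-1})$. See \cite{AC,DS}.

(Mi) If $X$ is not uniruled, every torsion-free quotient of $\Omega_X$ has non-negative degree on ample classes, hence on nef classes \cite{Mi}.

\section{A criterion for $W$ not to be a component}

In this section $\Gamma$ satisfies $c>0$ and $\pi>0$. No bound on $g$ is assumed.

\begin{theorem}\label{noncomp}
If the embedding of $C$ is not isolated, or if $(e,n)$ is $(2,2)$ or $(4,4)$, then $W$ is not an irreducible component of $\Hs$.
\end{theorem}

For a vector bundle $\sF$ on $S$ with $H^1(\sF(-4H-M_0))=0$, adding $\Gamma$ to $-C$ one copy at a time gives
\begin{equation}\label{filt}
h^1(\sF(-C))\le\sum_{i\ge1}h^0(\sF|_\Gamma(-n-2i)).
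\end{equation}
This applies to $\sO_S(H)$, so $H^1(H-C)=0$ if $n\ge e-1$. It applies to $T$ as well. Indeed, the Koszul sequence $\sO_S(-3)^4\to\sO_S(-2)^6\to\Omega\to0$ and $H^1(2H+M_0)=H^2(H+M_0)=0$ give $H^1(\Omega(4H+M_0))=0$. Finally it applies to $T_S$, by $0\to T_S\to T\to\sO_S(4)\to0$ and $H^0(-M_0)=0$.

\begin{proposition}\label{isol}
{\rm (i)} If $h^0(T|_\Gamma(-n-2))\le1$, the embedding is isolated. This holds if $n\ge2e-1$ or $e=1$.

{\rm (ii)} The dimension of $G^3_d(C)$ at the hyperplane series is at least $4e-4-3n$.

{\rm (iii)} If $\Pic(S)=\ZZ H\oplus\ZZ\Gamma$, then $h^0(T|_\Gamma(-n-2))=\max\{0,4e-3-3n\}$.
\end{proposition}

\begin{proof}
(i) By \eqref{filt}, $h^1(\Omega(C))=h^1(T(-C))\le1$. Also $4e-3-3n=\chi(T|_\Gamma(-n-2))\le1$, so $n\ge e-1$ and $H^1(C-H)=0$. The coboundary $H^0(C)\to H^1(\Omega(C))$ of the Euler sequence is therefore onto. As $C$ is general in $|C|$, the image of its equation spans the target. Hence multiplication by this equation maps $H^1(\Omega)$ onto $H^1(\Omega(C))$. Dually $H^1(T(-C))\to H^1(T)$ is injective, and $h^0(T|_C)=h^0(T)=15$.

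The summands of $T|_\Gamma$ have degree at most $2e$ because $\Omega(2)$ is globally generated. For a line their degrees are $2,1,1$. This gives the last sentence of (i).

(ii) Let $L=H+\Gamma$, so $h^0(L)\ge e+3$. Consider the pairs $(Z,\Lambda)$ where $Z$ is an effective divisor of degree $n$ on $C$ and $\Lambda\subseteq H^0(L)$ is a $4$-dimensional subspace vanishing on $Z$. They are locally defined by $4n$ equations, so they have dimension at least $n+4(e-1)-4n$ at the pair $(\Gamma\cap C,H^0(H))$. Each pair gives a series in $|L|_C-Z|$. No other pair gives the hyperplane series. Indeed $H^0(L-C)=0$, and $h^0(\sO_C(\Gamma))=1$ because $C-\Gamma$, which lies on the segment from $C$ to $4H+M_0$, is nef and big.

(iii) We use a stability argument; compare \cite{Li} for spherical bundles on nodal K3 surfaces. Now $p$ takes values in $\eta\ZZ$. Let $\sM=\Omega(1)\subset\sO_S^4$, so $p(c_1\sM)=-\eta$. Every non-zero subsheaf of $\sM$ has $p(c_1)\le-\eta$. Otherwise its determinant would be a multiple of $\Gamma$, its Pl\"ucker coordinates in $\sO_S^4$ would be proportional, and $\sM$ would have a section.

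The characteristic polynomial of a map $\sM\to\sM(\Gamma)$ has coefficients in the spaces $H^0(i\Gamma)=\CC$. Subtracting an eigenvalue gives a map with non-zero kernel. This map is zero, since otherwise its kernel and its image would both have $p(c_1)\le-\eta$. So all maps $\sM\to\sM(\Gamma)$ are scalars. In particular $\sM$ is simple, and $\chi(\sM^\vee\otimes\sM)=2$ gives $H^1(\sM^\vee\otimes\sM)=0$. It follows that $H^0((\sM^\vee\otimes\sM)|_\Gamma(-2))=0$. Thus the degrees of the summands of $T|_\Gamma$ differ by at most one, which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{noncomp}]
As $C$ is general in $W$, it suffices to deform $C$ out of $W$.

Suppose the embedding is not isolated. A first order deformation of the inclusion that stays on a quartic lies in the kernel of $H^0(T|_C)\to H^1(T(-C))\to H^1(-D)$. This kernel has dimension at most $15+h^1(T_S(-C))$. Since $T_S|_\Gamma$ is an extension of $\sO_\Gamma(-2)$ by $\sO_\Gamma(2)$, \eqref{filt} shows that $h^1(T_S(-C))$ is zero for $n>0$ and at most $1$ for $n=0$. We are done if $n>0$. If $n=0$, then $e\ge2$ and $\Mor(C,\PP^3)$ has dimension at least $19$ by Proposition~\ref{isol}, so we are done again.

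Now let $e=n=2i$ and $L=H+i\Gamma$. Both $L$ and $\bar C=C+i\Gamma$ are orthogonal to $\Gamma$, so $\bar C\equiv\beta L$, with $\beta>4$. Also $L^2=4+2i^2$ and $\bar C^2=C^2+2i^2$. Attach $i$ copies of $\Gamma$ to $C$, one at each of $i$ points of the transversal intersection $C\cap\Gamma$. We get an unramified map $\nu_0:C_0\to S$ from a nodal curve of genus $g$, with normal sheaf $\omega_{C_0}$.

We deform $\nu_0$ together with $S$, as is done for rational curves in \cite{BHT}. The relative tangent and obstruction spaces over the $20$-dimensional Kuranishi space of $S$ have dimensions $g$ and $1$. So the deformation space has dimension at least $g+19$ and fibers of dimension at most $g$. It therefore dominates the hypersurface on which $L$ stays algebraic. Choose an arc $\nu_t:C_t\to X_t$ whose very general member has Picard number one. For such $t$ the curve $C_t$ is smooth, since a surviving node would split off a curve of class $\Gamma$. The map $\nu_t$ is birational onto its image, because $\nu_0$ is an embedding over a neighborhood of a general point of $C$.

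Let $\sH_t=\omega_{C_t}\otimes\nu_t^*\sO(L-\bar C)$. For $t\ne0$ as above, this is $\nu_t^*L$ minus the conductor. The conductor ideal has colength $i^2$ in the image curve, so at least $\chi(L)-i^2=4$ independent sections of $L$ on $X_t$ give sections of $\sH_t$. The bundle $\sH_0$ has degree $-1$ on each tail, and on $C$ it is $\sO_C(1)$ twisted by the attaching points. After contracting the tails, $(C_t,\sH_t)$ thus specializes to $(C,\sO_C(1))$. Since $h^0(\sO_C(1))=4$, the four sections embed $C_t$ as a deformation of $C$.

Suppose $C_t$ lies on a quartic $S_t$, necessarily smooth for small $t$. Its equation pulls back to a section of $4L$ vanishing on a curve of class $\beta L$, hence to zero. So $X_t$ maps rationally to $S_t$. The map is dominant, because a K3 surface does not dominate $C_t$. The two surfaces then have isomorphic rational transcendental Hodge structures, so $S_t$ has Picard number one. This gives $d^2=8(g-1)$, which contradicts the Hodge index theorem for $C$ and $H$ on $S$.
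\end{proof}

\section{Irreducible components of $\Hs$}

\begin{theorem}\label{comp}
Suppose $\Gamma$ satisfies $c\ge2$ and one of the conditions
\[
{\rm (A)}\quad \pi>32\eta,\qquad\qquad{\rm (B)}\quad 66c\le\pi\le32\eta .
\]
If the embedding of $C$ is isolated and $(e,n)\ne(2,2),(4,4)$, then $W$ is an irreducible component of $\Hs$.
\end{theorem}

In the whole section we make these assumptions, and we suppose that $V$ is a component properly containing $W$. Then $\dim V\ge g+34$. By Proposition~\ref{isol}\,(ii) we have $3n\ge4e-4$, i.e. $3c\le8e+4$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
c^2\le\tfrac{22}{3}\eta^2,\qquad(4e+c)^2\le\tfrac{402}{9}\eta^2 .
\end{equation}
In both cases (A) and (B) it follows that
\begin{equation}\label{big}
\pi\ge11c,\qquad\pi\ge96,\qquad 2C^2=(\pi+4\eta)^2-n^2\ge\pi^2+8\pi\eta,\qquad C^2\ge5760 .
\end{equation}

\subsection{The normal bundle of a generization}

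\begin{proposition}\label{quot}
We have $h\le C^2/42$, and the normal bundle of a general curve of $V$ has a quotient line bundle $Q$ with $h^0(Q)\le34+C^2/42$.
\end{proposition}

Put $k=\chi(D)+1$ and $k'=k-2h-1$. Then
\begin{equation}\label{kk}
k'\ge2+\frac{\pi^2-3c^2}{4},\qquad k'>2h+1,\qquad k'>2+h^0(D-4H).
\end{equation}
For the last inequality, $h^0(D-4H)=0$ if $\pi<4\eta$. Otherwise use Lemma~\ref{latt}\,(i) and $\pi^2-(\pi-4\eta)^2\ge4\pi\eta\ge11c^2$. Moreover:

\smallskip\noindent
$(*)$ \emph{A subspace of $H^0(D)$ of dimension at least $k'$ maps $S$ onto a surface.}
\smallskip

\noindent If not, its general divisor would contain $k'-1$ moving curves. Then $\pi\ge3(k'-1)$, contradicting \eqref{big} and \eqref{kk}.

We trivialize $\sO_S(D)$ at the generic point of $C$, and so view $H^0(D)$ inside both function fields $\CC(S)$ and $\CC(C)$. The \emph{rank} of a subspace of $\CC(S)^2$ or $\CC(C)^2$ is the dimension of its span over the function field.

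\begin{lemma}\label{surf}
Let $R\subset\CC(S)^2$ be a $\CC$-subspace of dimension $k$ such that $\det(a,b)\in H^0(D)$ for all $a,b\in R$. Then $R$ has a subspace of rank one and dimension $k'$.
\end{lemma}

\begin{proof}
Let $R'\subseteq R$ have rank two, let $0\ne s\in R'$, and put $R'_s=R'\cap\CC(S)s$. The pairing $\det$ on $R'_s\times R'/R'_s$ has no zero divisors. By Hopf's lemma,
\begin{equation}\label{hopf}
\det(R'_s,R')\ \text{ spans a space of dimension at least }\dim R'-1 .
\end{equation}

Suppose the lemma fails. Let $R_i\subseteq R$ be the subspace vanishing at general points $q_1,\dots,q_i$ of $S$. For $i\le h$ it has dimension greater than $k'$, hence rank two. So evaluation at $q_1,\dots,q_{h+1}$ maps $R$ onto $\CC^{2h+2}$.

We claim that for general $q$ some $s\in R_h$ has a non-degenerate zero at $q$. Let $R_h(-q)$ be the subspace vanishing at $q$, and $\partial_1,\partial_2:R_h(-q)\to\CC^2$ the partial derivatives at $q$. If the claim fails, $\det(\partial_1s,\partial_2s)$ vanishes identically. By unique factorization, either $\partial_1$ and $\partial_2$ are linearly dependent, or their images lie in a common line $\ker\ell_q$.

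The map $\varphi:q\mapsto R_h(-q)$ to the Grassmannian has Pl\"ucker coordinates $\det(R_h,R_h)$. Its image is a surface by \eqref{hopf} and $(*)$. As $\partial_1,\partial_2$ represent $d\varphi$, the first alternative is excluded. In the second, the functional $\lambda_q:s\mapsto\ell_q(s(q))$ on $R_h$ and its derivatives in $q$ all vanish on $R_h(-q)$. If the point $[\lambda_q]$ moves, it traces a curve whose tangent line determines $\varphi(q)$, which is impossible. So it is constant, and its kernel has rank one and dimension $k'$. This contradiction proves the claim.

By symmetry, a general $s\in R_{h+1}$ has a non-degenerate zero at every $q_i$. An element of $R_s$ is then a regular multiple of $s$ near $q_i$, so $\det(R_s,R)$ vanishes at all $q_i$. But the span of $\det(R,R)$ takes arbitrary values at these points. By \eqref{hopf}, $h^0(D)\ge(k-1)+(h+1)=h^0(D)+1$, which is absurd.
\end{proof}

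\begin{lemma}\label{curve}
Let $R\subset\CC(C)^2$ be a $\CC$-subspace of dimension $k$ such that $\det(a,b)\in H^0(D)$ for all $a,b\in R$. Suppose that the first coordinate $\sigma$ maps $R$ onto a subspace of $H^0(D)$ of dimension at least $k'$. Then $R$ has a subspace of rank one and dimension $k'$.
\end{lemma}

\begin{proof}
Regard $\sigma$ and $\vartheta=\det$ as alternating forms on $R$ with values in $H^0(S,D)$. The $3$-form $\sigma\wedge\vartheta$ vanishes on $C$. Dividing by the equation of $C$ gives $\tau:\bigwedge^3R\to H^0(D-4H)$ with $\sigma\wedge\tau=0$.

Suppose $\tau\ne0$. At a general $q\in S$ the form $\tau_q$ is divisible by $\sigma_q$. So $\tau_q(a,b,\cdot)$ is a non-zero multiple of $\sigma_q$ for general $a,b\in\ker\sigma_q$. These triples $(a,b,q)$ form an irreducible variety, which by $(*)$ is generically finite and dominant over $R\times R$. Fix general $a,b\in R$. The points $q$ over $(a,b)$ map onto a general codimension two linear section of the image surface of $\sigma(R)$, and such a section spans its linear space. Hence $\tau(a,b,a')=0$ implies $\sigma(a')\in\langle\sigma(a),\sigma(b)\rangle$. This gives $h^0(D-4H)\ge k'-2$, contradicting \eqref{kk}.

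So $\sigma\wedge\vartheta=0$ on $S$. Choose $a_0$ with $\sigma(a_0)\ne0$, and put $u(b)=\vartheta(a_0,b)/\sigma(a_0)\in\CC(S)$. Then $\vartheta=\sigma\wedge u$, and $(\sigma,u):R\to\CC(S)^2$ is injective. By Lemma~\ref{surf}, $\vartheta$ vanishes on a subspace of dimension $k'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{quot}]
The existence of $Q$ is a constructible property. It is therefore enough to prove it for the geometric generic fiber of any family $\mathcal C$ over $\CC[[t]]$ of curves of $V$ with special fiber $C$. Let $\sE=\sN_{\mathcal C}(-4)$. By \eqref{N4} there is a direct summand $R\subseteq H^0(\sE)$ of rank $k$.

We first find a large submodule on which $\det$ vanishes, by elementary modifications in the manner of Langton \cite{La}. Let $\sO$ be the local ring of $\mathcal C$ at the generic point of $C$. Let $v_1,v_2$ be a basis of the stalk of $\sE$ there, with $v_1$ spanning $\omega_C(-4)$ modulo $t$. For $N\ge1$ put $R_N=R\cap(\sO v_1+\sO t^Nv_2)$. In the basis $v_1,t^Nv_2$, the space $R_N/tR_N$ is a $k$-dimensional subspace of $\CC(C)^2$. Its first coordinate $\sigma$ is the restriction to $C$, and its determinant is the restriction of $t^{-N}\det$. By \eqref{sect} both take values in $H^0(D)$, once the $v_i$ are scaled by suitable units.

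We claim that for each $N$ the basis can be chosen so that $\sigma$ has image of dimension at least $k'$. For $N=1$ this follows from \eqref{sect}. Given the claim for $N$, Lemma~\ref{curve} yields a subspace of rank one and dimension $k'$. As $\dim\ker\sigma\le2h+1<k'$, it lies in a line $\CC(C)\cdot(1,u)$. Lift $u$ to $\sO$ and replace $v_1$ by $v_1+t^Nuv_2$. The subspace then lifts to $R_{N+1}$, and $\sigma$ is injective on it. This proves the claim.

Consider the projective $\CC[[t]]$-scheme of rank $k'$ summands of $R$ on which $\det$ vanishes. By the claim it has a point modulo $t^N$ for every $N$, so its generic fiber is non-empty. After a finite base change we get a rank $k'$ summand $R'\subseteq R$ whose sections lie in a saturated invertible subsheaf $\mathcal A\subset\sE$. By \eqref{sect}, $\mathcal A|_C=\omega_C(-4)(-Z)$, where $Z$ is contained in the base divisor on $C$ of the $k'$-dimensional system $R'/tR'\subseteq H^0(D)$. Let $z=\deg Z$. On the generic fiber put $Q=\sN/\mathcal A(4)\simeq\omega\otimes\mathcal A^{-1}$. Riemann--Roch and semicontinuity give
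\[
h^0(Q)\le4d+z+1-g+h^0(D)=34+z+h .
\]

It remains to show that $z+h\le C^2/42$. Let $Y$ be the fixed part of $R'/tR'$ on $S$, and put $M=D-Y$ and $b=M\cdot\Gamma\ge0$. Resolve the base points of the moving part. Its characteristic series is special, because the canonical divisor of the resolution is effective. By Clifford's theorem, two general members meet in at least $2k'-4$ points outside the base locus. The base points thus contribute at most $M^2-2k'+4$ to $z$. Using $k'=2+D^2/2-2h$ and \eqref{form}, we get
\[
z\le C\cdot Y+M^2-2k'+4=Y\cdot(4H-M)+4h=\frac{p(Y)(4\eta-p(M))+(c+b)(4e-b)}{2}+4h .
\]
From $k'\le h^0(M)$ we have $p(M)^2-b^2\ge\pi^2-3c^2$. Hence $b\le\sqrt3\,c$ and $p(Y)\le3c^2/\pi$.

In case (A) we have $p(M)\ge4\eta$. So $z+h\le(4e+c)^2/8+5c^2/4<15\eta^2$ by \eqref{cs}, while $C^2\ge640\eta^2$. In case (B),
\[
z+h\le\Big(\frac{6}{66}+2+2\sqrt3+\frac54\cdot\frac{32}{66}\Big)\eta c<6.2\,\eta c,
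\]
while $C^2\ge4\pi\eta\ge264\,\eta c$. In both cases $z+h\le C^2/42$.
\end{proof}

\subsection{A K3 surface attached to a generization}

We need a bound for special series, which we prove by the method of Reider \cite{R} and Donagi--Morrison \cite{DM}.

\begin{lemma}\label{cliff}
Let $A$ be a line bundle of degree $a\ge0$ on a general curve of $V$. If $2\le\lambda\le100$ and $a\le\lambda C^2/(\lambda+1)^2$, then $h^0(A)\le1+a/\lambda$. In particular one may take $\lambda=10$ if $a\le C^2/12.1$ and $\lambda=30$ if $a\le C^2/33$, and $h^0(A)\le1$ if $a\le30$.
\end{lemma}

\begin{proof}
By semicontinuity we may work on $C$, and we may assume that $A$ has no base points and $h^0(A)\ge2$. A reduced $Z\in|A|$ has the Cayley--Bacharach property for $|C|$. So there is a locally free extension of $\sI_Z(C)$ by $\sO_S$, and it is Bogomolov unstable because $C^2>4a$. The destabilizing line bundle $\sO_S(C-N)$ maps non-trivially to $\sI_Z(C)$. We get an effective $N\supset Z$ with $N\cdot(C-N)\le a$ and $\theta:=N\cdot C/C^2<1/2$.

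By the Hodge index theorem $\theta(1-\theta)C^2\le a$, so $\theta\le1/(\lambda+1)$. Each $N$ contains finitely many $Z$, so $\dim|A|\le\dim|N|$ for one of these classes. If the moving part $M$ of $N$ is big, then
\[
\dim|N|\le M^2\le\theta^2C^2\le\frac{a\theta}{1-\theta}\le\frac a\lambda .
\]
Otherwise $M\equiv mE$. By \eqref{form}, $E\cdot C\ge\frac32(\beta\eta-n)\ge\frac32\pi\ge144$. Hence $\dim|N|=m\le a/(144(1-\theta))\le a/\lambda$.
\end{proof}

\begin{lemma}\label{sweep}
A general curve $C'$ of $V$ lies on an irreducible surface $\Sigma$, depending rationally on $C'$, on which $C'$ moves in a family of dimension at least $g-C^2/42$. The surface $\Sigma$ is not uniruled.
\end{lemma}

\begin{proof}
Let $U\subseteq H^0(\sN_{C'})$ be the tangent space of $V_{\rm red}$, and let $U'$ be the kernel of $U\to H^0(Q)$. Its codimension $q$ is at most $34+C^2/42$, so $\dim V>2q+2$.

Fix $q$ or $q+1$ general points of $C'$. By generic smoothness, the curves of $V$ through them form a smooth germ at $C'$, whose tangent space is the part of $U$ vanishing at the points. This space is non-zero and contained in $U'$, and the same holds at the nearby curves of the germ. So the map from the universal curve over the germ to $\PP^3$ has differential of generic rank two, and the curves sweep out an irreducible surface. The surface for $q+1$ points equals the surface for any $q$ of them. Exchanging the points one at a time, we see that it depends only on $C'$. Call it $\Sigma$.

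The map $C'\mapsto\Sigma$ is constant on all these germs. Their tangent spaces span $U'$, because evaluations at $q+1$ general points are independent on $U'$. So its fibers have dimension at least $\dim V-q\ge g-C^2/42$.

Now let $C'$ tend to $C$ along an arc. The limit of these fibers passes through $C$, has dimension greater than $33+h$, and consists of curves on the limit $\Sigma_0$ of $\Sigma$. Near $C$ the Hilbert scheme embeds in a smooth variety of dimension $g+33+h$, and $\dim|C|=g$. So the limit meets $|C|$ in positive dimension, and $S\subseteq\Sigma_0$. If the general $\Sigma$ were uniruled, limits of rational curves of bounded degree would cover $\Sigma_0$, hence $S$. This is impossible.
\end{proof}

Let $\tilde X$ be the minimal resolution of the normalization of $\Sigma$, and $X$ its minimal model. Since $C'$ moves on $\Sigma$, it lifts to a smooth curve on $\tilde X$. Let $\nu:C'\to\bar C\subset X$ be the induced birational map. Put $\zeta=K_{\tilde X}\cdot C'$ and $\kappa=K_X\cdot\bar C$, so $0\le\kappa\le\zeta$. Let $H'$ be the hyperplane class on $\tilde X$ and $L$ its push-forward to $X$.

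\begin{proposition}\label{k3}
We have $\zeta\le C^2/37$. The surface $X$ is a K3 surface, the classes $L$ and $\bar C$ are proportional, and the curves $\bar C$ coming from $V$ form a family of dimension $g$ on $X$.
\end{proposition}

\begin{proof}
By Lemma~\ref{sweep},
\begin{equation}\label{hN}
g-C^2/42\le h^0(\sN_{C'/\tilde X})=g-1-\zeta+h^0(K_{\tilde X}|_{C'}).
\end{equation}
By Clifford's theorem or Riemann--Roch the right side is at most $g-\zeta/2$, so $\zeta\le C^2/21$. Lemma~\ref{cliff} now bounds it by $g-9\zeta/10$, so $\zeta\le C^2/37$.

As the embedding of $C$ is isolated, the general fiber of $V\to M_g$ has dimension $15$. After shrinking $V$ and a finite base change, the surfaces $\tilde X$ and $X$ form smooth families. Locally $V$ maps to the Kuranishi space of $X$, with image of some dimension $\mu\le h^1(T_X)$. Along a general fiber $X$ is constant, and the curves $\bar C$ depend on at least $g+19-\mu$ parameters. By (AC) and Lemma~\ref{cliff},
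\begin{equation}\label{mod}
g+19-\mu\le g-1-\kappa+h^0(\nu^*K_X)\le g-\tfrac{29}{30}\kappa .
\end{equation}

We have $3\kappa\le C^2/12.1<C^2-\zeta\le\bar C^2$. So a line bundle on $X$ of degree $a\in[0,3\kappa]$ on $\bar C$ has no section vanishing on $\bar C$, and it obeys the bounds of Lemma~\ref{cliff}. Suppose $\Omega_X(K_X)$ has a section. It spans a saturated subsheaf $\sO_X(A)$ with $A$ effective, and $A\cdot\bar C\le2\kappa$ by (Mi). The quotient embeds in $\sO_X(3K_X-A)$. Thus in any case $h^2(T_X)=h^0(\Omega_X(K_X))\le2+3\kappa/10$.

Since $X$ is not ruled, its connected automorphism group is an abelian variety, and $h^0(T_X)\le2$. With $\chi(T_X)=2K_X^2-10\chi(\sO_X)$ we get $\mu\le10\chi(\sO_X)+4+3\kappa/10$. Now \eqref{mod} gives
\[
15+\tfrac23\kappa\le10\chi(\sO_X)\le10(1+p_g)\le20+\tfrac13\kappa .
\]
So $\chi(\sO_X)\ge2$ and $\kappa\le15$. If $K_X$ were non-trivial, Riemann--Roch would give $h^0(2K_X)\ge2$, whereas $2\kappa\le30$ gives $h^0(2K_X)\le1$. Hence $X$ is a K3 surface.

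Finally $\mu\ge19$ by \eqref{mod}. Two independent classes stay algebraic only in dimension $18$, and one class only in dimension $19$. So $L$ and $\bar C$ are proportional, $\mu=19$, and the curves $\bar C$ depend on $g$ parameters.
\end{proof}

Put $x=\sqrt{2L^2}$, $y=\sqrt{2C^2}$ and $\varepsilon=h^0(K_{\tilde X}|_{C'})-1$.

\begin{lemma}\label{ineq}
The following inequalities hold.

{\rm (i)} $x(y-x)\le2d-8+2\varepsilon$, and $29\varepsilon\le L^2-4$.

{\rm (ii)} $0.76\,xy\le2d$.

{\rm (iii)} $y-jx\le(\beta-j)\eta$ for every integer $j$ with $1\le j<\beta$.
\end{lemma}

\begin{proof}
Let $E_i$ be the total exceptional divisors of $\tilde X\to X$. Write $H'=L-\sum l_iE_i$ and $C'=\bar C-\sum m_iE_i$, so $\zeta=\sum m_i$. The resolution is minimal, so $H'$ is positive on $(-1)$-curves and $l_i\ge1$. Also $\bar C^2\ge2g-2=C^2$, and proportionality gives $2L\cdot\bar C\ge xy$.

We have $m_i\le2$. Otherwise a subfamily of dimension at least $g-2$ would have a fixed point of multiplicity at least $3$. By (AC) on the blow-up of this point, $C'$ would carry a pencil of degree at most $3$, contradicting Lemma~\ref{cliff}.

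(i) With $X$ fixed, consider the pairs $(\bar C,\Pi)$ where $\Pi\subset|L|$ is a general pencil of plane sections of $\Sigma$. They form a family of dimension at least $g+4$. The general member of $\Pi$ has geometric genus $\gamma$, where $2\gamma-2=L^2-\sum l_i(l_i-1)$. By (AC) such curves depend on at most $\gamma$ parameters, so the pencils depend on at most $2\gamma-2$.

The points blown up in $\tilde X$ are base points of $\Pi$, possibly infinitely near. So $\Pi$ determines $\tilde X$ up to finitely many choices. On $\tilde X$ the curve $C'$ moves in dimension at most $g-\zeta+\varepsilon$, by the equality in \eqref{hN}. Thus $g+4\le2\gamma-2+g-\zeta+\varepsilon$. Since $(l_i-1)m_i\le l_i(l_i-1)$, we get
\[
\zeta\le\sum l_im_i=L\cdot\bar C-d\le L^2-4+\varepsilon .
\]
This gives the first inequality. The second follows from $\varepsilon\le\zeta/30$.

(ii) We have $\sum l_i^2\le L^2$ and $\sum m_i^2\le2\zeta$. So $xy/2\le d+\sum l_im_i\le d+x\sqrt\zeta$. Now use $\zeta\le y^2/74$.

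(iii) We may assume $y>jx$. Then $\bar C-jL$ is a positive multiple of $L$ and has at least $2+(y-jx)^2/4$ sections, none vanishing on $\bar C$. The bundle $\omega_{C'}(-j)$ is the restriction of $\bar C-jL+\sum(jl_i+1-m_i)E_i$, so it has at least as many sections. By semicontinuity and Lemma~\ref{latt}\,(i) it has at most $h^0(C-jH)\le2+(\beta-j)^2\eta^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comp}]
We derive a contradiction from Lemma~\ref{ineq}, using that $x(y-x)$ increases with $x$ for $x\le y/2$.

\emph{Case} (A). Here $\beta>36$ and $y^2=\beta^2\eta^2-n^2$ with $n<4\eta$. So $y\ge0.99\beta\eta$, and $\delta:=\beta\eta-y\le n^2/(2y)$. By \eqref{form}, $2d=\beta\eta^2-en$. Hence (ii) gives $x<4\eta/3$, so $L^2\le e^2+7$ and $\varepsilon\le(e^2+3)/29$. Inequality (i) reads
\begin{equation}\label{key}
x(y-x)\le(\beta-1)\eta^2-e(n-e)+2\varepsilon .
\end{equation}
By (iii) with $j=36$ we have $x\ge\eta-\delta/36$. Therefore
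\[
x(y-x)\ge\Big(\eta-\frac\delta{36}\Big)\big((\beta-1)\eta-\delta\big)\ge(\beta-1)\eta^2-\frac{\beta+35}{36}\,\delta\eta\ge(\beta-1)\eta^2-\frac{n^2}{36}.
\]
Thus $e(n-e)\le n^2/36+2\varepsilon$.

Suppose $n>e$. Then $e^2+3\le n^2$, so $e(n-e)<n^2/10$. But $n\ge e+1$ and $3n\ge4e-4$ give $e/n\le7/8$, and $e/n>1/4$. So $e(n-e)\ge7n^2/64$, a contradiction.

Hence $n\le e$. With $3n\ge4e-4$ and the hypothesis of the theorem, this leaves $(e,n)=(1,0),(1,1),(3,3)$. Then $\varepsilon=0$, $\eta^2\in\{9,17\}$ and $\delta<1/20$, so $x^2>\eta^2-1$. As $x^2=2L^2$ is divisible by $4$, we get $x^2\ge\eta^2+3$ and $x\ge\eta+1/3$. Hence
\[
x(y-x)\ge(\eta+\tfrac13)\big((\beta-1)\eta-1\big)>(\beta-1)\eta^2+1,
\]
contradicting \eqref{key}.

\emph{Case} (B). Put $w=y-\pi$. By \eqref{big} and $y\le\pi+4\eta$,
\[
w\ge\frac{8\pi\eta}{2\pi+4\eta}\ge\frac{2\pi}{17},\qquad\text{so}\qquad w^2\ge60c^2 .
\]
From $C^2=D^2+8d-64$ we get $16d=2wy-w^2+c^2+128$. This is at most $2wy$, because $128\le32c^2$. So (ii) gives $x<w/3$, and then $32\varepsilon<w^2/16$. By (iii) with $j=4$ we have $x\ge w/4$. Inserting this in (i) yields
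\[
w^2\le2c^2+128+32\varepsilon<\tfrac{34}{60}w^2+\tfrac1{16}w^2,
\]
which is absurd.
\end{proof}

\section{Components of $\Hs$ for quartics containing a rational curve}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{expl}]
The first case of Lemma~\ref{tri} has $g=4d-31$ and is excluded by \eqref{range}. So Lemmas~\ref{latt} and \ref{tri} give the unique curve $\Gamma$, with $\pi>0$ and $h=\lfloor c^2/4\rfloor$.

Suppose $g\ge20d$. Since $4(g-1)=\beta^2\eta^2-n^2$ and $2d=\beta\eta^2-en$, we have
\[
(\beta^2-40\beta)\eta^2+40en-n^2+4\ge0 .
\]
As $n<4e$, we have $40en-n^2+4<144\eta^2$. So $(\beta-4)(\beta-36)>0$, and (A) holds.

Suppose instead $g\ge4d+5000h$. Then $\pi^2\ge2D^2\ge20000h$ and $h\ge2c^2/9$. So $\pi\ge66c$, and (A) or (B) holds.

Part I) now follows from Theorem~\ref{comp} and \eqref{dimW}, part II) from Theorem~\ref{noncomp}, and the remaining statements from Proposition~\ref{isol}. In Corollary~\ref{expl} we have $\pi=(a-4)\eta>32\eta$, so the same three results apply.
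\end{proof}

\begin{remark}
Let $\Pic(S)$ be generated by two conics with $H\equiv\Gamma_1+\Gamma_2$. In \cite[Rem.\,5.6]{KO} the classes $(i+2k)\Gamma_1+(4+k)\Gamma_2$, with $i=5,6,7,8$ and $k\ge1$, are expected to give non-reduced components. They have $e=2$, $n=16-2i$ and $\pi=k\eta$. Corollary~\ref{expl} confirms the expectation for $i=5,6$ and $k\ge33$; the case $i=5$ is due to Nasu, as reported there. For $i=7,8$ it fails for every $k$, by Theorem~\ref{noncomp} and Proposition~\ref{isol}\,{\rm(ii)}.
\end{remark}

\begin{remark}\label{finite}
A family not decided by \eqref{dimW} and Theorems~\ref{main} and \ref{ell} has a curve $\Gamma$ with $2\le c\le4e$ and $\pi>0$, and violates \eqref{range}. A lattice of rank two has at most two curves $\Gamma$, and $(c,\pi)$ determines the class of $C$. For a fixed lattice, $g<20d$ bounds $\pi$. For fixed $h$, both $c$ and $\pi$ are bounded, and so is the discriminant of $\Pic(S)$, which is at most $\pi^2$ in absolute value. In either case only finitely many families remain.
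\end{remark}

\section{Components of $\Hs$ for elliptic quartics}

We prove Theorem~\ref{ell} at a nodal curve in the closure of $W$. The obstruction we use is the one studied by Fl{\o}ystad \cite{F} and by Mukai and Nasu \cite{MN}. It leads to the following equations.

\begin{lemma}\label{res}
Let $\tau_1,\dots,\tau_m\in\CC$ be general, $m\ge2$, and let $P=\prod(\tau-\tau_a)$. Let $f_1,\dots,f_m\in\CC$ have sum zero, and put $\xi=\sum f_a\,d\tau/(\tau-\tau_a)$. Suppose that
\begin{equation}\label{quad}
\sum_a f_a\Res_{\tau_a}(Q\xi/P)=0
\end{equation}
for all polynomials $Q$ of degree at most $m$. Then all $f_a$ are zero.
\end{lemma}

\begin{proof}
For any two polynomials $P,Q$ of degree at most $m$, put
\[
B_{P,Q}(s,t)=\frac{Q(s)P'(t)-Q'(s)P(t)-Q(t)P'(s)+Q'(t)P(s)}{s-t}-\frac{Q'(s)P'(t)+Q'(t)P'(s)}{m}.
\]
With $[a,b]=(s^at^b-s^bt^a)/(s-t)$ we have
\[
mB_{\tau^i,\tau^j}=i(m-j)[j,i-1]+j(m-i)[i,j-1].
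\]
So $B_{P,Q}$ has degree at most $m-2$ in each variable. For $0\le l\le m-2$, the coefficient of $s^lt^l$ on the right is zero unless $i+j=2l+2$. In that case it is $2i(m-i)$ if $i=j$ and $-m|i-j|$ otherwise, so it is non-zero.

A linear form $\ell$ on polynomials of degree at most $m-2$ defines the symmetric bilinear form $b_\ell(P,Q)=(\ell\otimes\ell)(B_{P,Q})$. The locus of $[\ell]\in\PP^{m-2}$ where $b_\ell$ has rank at most $r$ is closed, and it is stable under rescaling $\tau$. The fixed points of this action are the forms ``coefficient of $\tau^l$'', where the rank is $2\min\{l,m-2-l\}+3$. A projective variety of dimension $i$ with a linear $\CC^*$-action has at least $i+1$ fixed points. Hence the locus is empty for $r\le2$ and has dimension at most $r-2$ otherwise. The kernels of all $b_\ell$ with $\ell\ne0$ therefore fill a set of dimension at most $(r-2)+(m+1-r)=m-1$. A general monic $P$ of degree $m$ lies in none of them.

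Now take $P$ as in the lemma and $\ell(A)=\sum f_aA(\tau_a)/P'(\tau_a)$. Write $Q/P=r_a/(\tau-\tau_a)+r'_a+\cdots$ near $\tau_a$. The second fraction in $B_{P,Q}$ contributes nothing to $b_\ell(P,Q)$, because $\sum f_a=0$. The first gives
\[
b_\ell(P,Q)=2\sum_af_a^2r'_a+\sum_{a\ne b}f_af_b\frac{r_a-r_b}{\tau_a-\tau_b},
\]
which is twice the sum in \eqref{quad}. So $P$ is in the kernel of $b_\ell$, and $\ell=0$. By Lagrange interpolation all $f_a$ are equal, hence zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ell}]
We have $h=h^1(mE)=m-1$, and $\chi(D)=2$ gives $g=4d-31$. By \eqref{dimW} it remains to show that $W$ is a component.

Let $\tau:S\to\PP^1$ be given by $|E|$, and let $\omega$ be a non-zero $2$-form on $S$. Take general fibers $E_a=\tau^{-1}(\tau_a)$ for $1\le a\le m$. The normal bundle sequence of $E_a\subset S\subset\PP^3$ has a coboundary
\[
\partial_a:H^0(\sO_{E_a}(4))\to H^1(\sN_{E_a/S})\simeq H^1(\omega_{E_a})=\CC .
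\]
For a quartic form $G$, $\partial_a(G)$ is the obstruction to extending $\sO_S(E)$ to the first order deformation of $S$ given by $G$. So it does not depend on $a$, and we call it $\partial(G)$. The form $\partial$ is non-zero by the infinitesimal Noether--Lefschetz theorem, see \cite[Sect.\,2.2]{KO}.

Let $F'$ be a general quartic form and $\Theta=S\cap\{F'=0\}$. The nodal curve $C_0=\Theta\cup E_1\cup\dots\cup E_m$ belongs to $|C|$, hence to the closure of $W$ in the full Hilbert scheme. We claim:

\smallskip\noindent
\emph{If $\alpha\in{\rm Hom}(\sI_{C_0},\sO_{C_0})$ lifts to second order, then $\alpha(F)$ is the restriction of a quartic $G$ with $\partial(G)=0$.}
\smallskip

\noindent The $\alpha$ with this last property form a space of dimension at most $h^0(\omega_{C_0})+33=g+33$. Granting the claim, this space contains the support of the tangent cone at $C_0$. So the Hilbert scheme has dimension at most $\dim W$ there, and $W$ is a component.

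To prove the claim, use the projective normality of $\Theta$ to write $\alpha(F)=G+\phi$ with $\phi|_\Theta=0$. Then $\phi|_{E_a}=f_aF'$ for constants $f_a$. Adding a multiple of $F'$ to $G$, we arrange $\partial(G)=0$. We must show that all $f_a$ vanish.

Let $\omega_\Theta$ be the residue of $\omega/F'$ along $\Theta$. Away from the nodes, $\alpha$ deforms $\Theta$, so $w=\alpha(F')$ is a rational section of $\sO_\Theta(4)$ with poles only at the nodes. Let $\xi_1=\tau_*(w\omega_\Theta)$ be the trace to $\PP^1$.

At a node $q\in E_a$ take coordinates $z,\tau$ on $S$, with $z$ a local expression of $F'$, and extend them to $\PP^3$. Write $\omega=\rho\,dz\wedge d\tau$ and $u=\alpha(z(\tau-\tau_a))$. On $\Theta$ we have $w=u/(\tau-\tau_a)$. So $\xi_1$ has at most a simple pole at $\tau_a$, with residue $\sum_qu(q)\rho(q)$. On $E_a$, $\alpha$ is a rational lift of $\alpha(F)$ to $\sN_{E_a}$ with polar parts $(u/z)\,\partial/\partial\tau$. So the same sum equals $\partial_a(\alpha(F))=f_a\partial(F')$, up to a fixed sign. Hence $\sum f_a=0$, and $\xi_1=\pm\partial(F')\,\xi$ with $\xi$ as in Lemma~\ref{res}.

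Let $C_1$ be the deformation over $\CC[t]/(t^2)$ given by $\alpha$. Restrict $F$ to a second order lift and divide by $t$. This extends $\alpha(F)$ to a section of $\sO_{C_1}(4)$, so $\phi$ has an extension $\tilde\phi$ too. On $\Theta$ minus the nodes write $\tilde\phi=tv$. Then $\xi_2=\tau_*(v\omega_\Theta)$ is regular outside the $\tau_a$.

Near $E_a$ we have $\phi=f_aF'$, on $\Theta$ as well as on $E_a$. So $\tilde\phi-f_aF'=t\psi_a$ for a section $\psi_a$ of $\sO_{C_0}(4)$ defined near $E_a$, and $\psi_a=v-f_aw$ on $\Theta$. The residue theorem for the form $(\psi_a/F')(\omega/d\tau)$ on $E_a$ gives $\sum_q\psi_a(q)\rho(q)=0$. This says that the form $\xi_2-f_a\xi_1$, which is regular at $\tau_a$, vanishes there. Consequently, for $\deg Q\le m$,
\[
\sum_af_a\Res_{\tau_a}(Q\xi_1/P)=\sum_a\Res_{\tau_a}(Q\xi_2/P)=0 .
\]
By Lemma~\ref{res} all $f_a$ are zero, and the claim follows.
\end{proof}

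\end{document}
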